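\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\id}{{\rm id}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\om}{\omega}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\i}{{\sqrt{-1}}}

\begin{document}

\title[A Bernstein theorem for minimal connections]
{A Bernstein theorem and regularity for minimal connections in dimension four}
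\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal connection is a Hermitian connection on a line bundle which is critical for the Dirac--Born--Infeld functional $\int\sqrt{\det(g+F)}$. Its curvature $F$ solves the Euclidean Born--Infeld equations, a quasilinear system which contains the minimal surface system in every codimension.

We prove the following in dimension four, without any smallness, symmetry or stability assumption.
(1) A minimal connection on $\R^4$ with bounded curvature has constant curvature. This fails on $\R^n$ for $n\ge7$.
(2) Bounded solutions of class $W^{1,2}$ on domains of $\R^4$ are real analytic.
(3) On any Riemannian $4$-manifold, a bound on $F$ gives interior bounds on all its derivatives.
(4) On a closed $4$-manifold with ${\rm Scal}/6-W^+\ge0$, every minimal connection is anti-self-dual or deformed Hermitian Yang--Mills. This determines exactly which line bundles on such a manifold carry one.
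\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The action of Born and Infeld \cite{BI}, taken in Euclidean signature, defines a volume for connections on a line bundle. It was studied in \cite{KYvol} as the mirror of the volume of submanifolds. Its critical points are the subject of this paper.

\begin{definition}\label{def:min}
Let $(X,g)$ be an oriented Riemannian manifold and let $L\to X$ be a Hermitian line bundle. For a Hermitian connection $\n$, let $F=\i F_\n$ be its curvature, written as a real closed $2$-form. Define $F^\sharp$ by $g(F^\sharp u,w)=F(u,w)$. We call $\n$ a \emph{minimal connection} if it is a critical point of
\[
\int_X v(F)\,\vol_g,\qquad v(F)=\sqrt{\det(\id+F^\sharp)},
\]
under compactly supported variations.
\end{definition}

\subsection*{Motivation}
For a map $u:\R^k\to\R^m$, consider the $2$-form
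\begin{equation}\label{eq:Fu}
F_u=\sum_{a=1}^m du^a\wedge dy^a\qquad\mbox{on }\R^k_x\times\R^m_y .
\end{equation}
Then $v(F_u)$ is the volume density of the graph of $u$, and $F_u$ is the curvature of a minimal connection exactly when this graph is minimal. See \cite[Section 2]{Gibbons} and \cite[Appendix A]{Kawai}. So minimal connections have a Bernstein problem, which contains the one for Lipschitz minimal graphs:
\begin{quote}
\emph{If a minimal connection on $\R^n$ has bounded curvature, is its curvature constant?}
\end{quote}
The examples of Lawson and Osserman \cite{LO} and their smoothings \cite{DY} give a negative answer for $n\ge7$. For $n=3$ the equations are dual to the maximal hypersurface equation. As Gibbons \cite{Gibbons} pointed out, the theorem of Calabi and Cheng--Yau \cite{CY} is then a Bernstein theorem for Born--Infeld fields; see also \cite{Yang}.

Dimension four is that of the original Born--Infeld theory. It is also the first in which $v$ involves $F\wedge F$ and is not convex. To our knowledge the question has been open there, except for invariant solutions. For the forms \eqref{eq:Fu} it is answered by Moser \cite{Moser} when $(k,m)=(3,1)$ and by Chern and Osserman \cite{CO} when $(k,m)=(2,2)$. The regularity theory of Uhlenbeck \cite{Uhlenbeck} and the vanishing theorems of Dong and Wei \cite{DW} concern densities which depend on $|F|$ alone, so they do not apply.

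For the full functional, Kawai \cite{Kawai} proved monotonicity formulas. He deduced that a minimal connection on an \emph{odd} dimensional Euclidean space with $\int_{B_r}(v-1)=o(r)$ is flat. He also proved existence on a closed manifold once the metric is scaled up sufficiently, and he posed the problem of regularity estimates and compactness. In dimension four, Agress \cite{Agress} observed that closed self-dual and anti-self-dual forms are solutions, and he found cohomology classes in which the solution becomes singular.

\subsection*{Main results and implications}
Let $\dim X=4$. Write $F^\pm$ for the self-dual and anti-self-dual parts of $F$. Let $K(F)\ge1$ be the ratio of the largest to the smallest singular value of $\id+F^\sharp$. It is bounded when $F$ is, and it equals $1$ for every self-dual or anti-self-dual form.

\begin{theorem}[Theorems \ref{thm:Bernstein}, \ref{thm:reg}, \ref{thm:est} and \ref{thm:closed}]\label{thm:main}
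\leavevmode
\begin{enumerate}
\item
A minimal connection on $\R^4$ with bounded curvature has constant curvature. More generally, if $K(F)$ is bounded and $*(F\wedge F)$ is bounded from above, then $F$ is constant or anti-self-dual.

\item
Let $U\subset\R^4$ be open and let $S\subset U$ be relatively closed with $\mathcal H^2(S)<\infty$. A bounded solution $F\in W^{1,2}_\loc(U\setminus S)$ of the Born--Infeld equations extends to a real analytic solution on $U$.

\item
On any Riemannian $4$-manifold, minimal connections with $|F|\le\Lambda$ satisfy uniform interior bounds on all derivatives of $F$. On a closed manifold they form a compact set modulo gauge.

\item
Let $X^4$ be closed and connected with ${\rm Scal}/6-W^+\ge0$. Then every minimal connection is anti-self-dual, or is a deformed Hermitian Yang--Mills connection for a parallel complex structure. Its curvature is determined by $c_1(L)$.
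\end{enumerate}
\end{theorem}

Neither hypothesis in the second statement of (1) can be removed, and (2) also fails in dimensions $n\ge7$; see Appendix \ref{app:ex}. For the forms \eqref{eq:Fu} with $k=m=2$, the function $K(F_u)$ is automatically bounded \cite[Theorem 5.1]{Osserman}. Thus (1) extends a theorem of Hasanis, Savas-Halilaj and Vlachos \cite{HSV} on the Jacobian of entire minimal graphs in $\R^4$.

Statement (4) covers all K\"ahler surfaces of nonnegative scalar curvature, including Ricci-flat K3 surfaces. It gives a necessary and sufficient condition for existence. In particular some line bundles have no minimal connection at all, so the scaling in Kawai's existence theorem is needed (Corollary \ref{cor:nonexist}).

We do not decide the Bernstein problem for $n=5,6$. Also, (3) assumes a pointwise bound on the curvature, so it does not address compactness under a volume bound alone.

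\subsection*{Ideas used in the proof}
Where $F^+\neq0$, its direction $\om$ is an almost Hermitian structure. We pull $\om$ back by $\id+F^\sharp$. Kawai and Yamamoto \cite{KYSpin7} used this operation on a ${\rm Spin}(7)$-structure to describe the linearization of the deformed Donaldson--Thomas equation. Here the structure $\om$ itself depends on $F$, and the pullback puts the full nonlinear equation in the form
\[
d\om=-(T\,d\log t)\wedge\om .
\]
In this formula $t$ is a scalar function of $F$ and $T$ is \emph{positive definite}. For large $q$, the positivity of $T$ implies that the self-dual form $\zeta=t^q\om$ satisfies
\[
2|d\zeta|^2\le(1-\kappa)|D\zeta|^2,\qquad\kappa>0 .
\]
On the other hand, the two quantities $2|d\zeta|^2$ and $|D\zeta|^2$ have the same integral on flat space when $\zeta$ has compact support. So $\zeta$ behaves like a solution of a Beltrami equation, however large $F$ is.

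This gives (4) by the Bochner technique. For (1)--(3) we prove a H\"older estimate for $\zeta$ by combining the inequality with scalar De Giorgi--Moser theory. No monotonicity formula is used.

\subsection*{Organization of this paper}
Section \ref{sec:basic} contains the linear algebra, and Section \ref{sec:prop} derives the equation for $\zeta$. The H\"older estimate is proved in Section \ref{sec:holder}. It is applied in Section \ref{sec:Bernstein} to obtain (1)--(3). Closed manifolds are treated in Section \ref{sec:closed}, which does not depend on Sections \ref{sec:holder} and \ref{sec:Bernstein}. Appendix \ref{app:ex} collects examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basics on $2$-forms in dimension four}\label{sec:basic}

From now on $(X,g)$ is an oriented Riemannian $4$-manifold with Levi-Civita connection $D$. For an orthonormal coframe $\{e^i\}$, the forms $e^{i_1\cdots i_k}$ with $i_1<\dots<i_k$ are orthonormal. We identify vectors and covectors by $g$.

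\subsection{Self-dual forms}
A self-dual form $\om$ with $|\om|^2=2$ equals $e^{12}+e^{34}$ in some oriented orthonormal coframe. Hence
\begin{equation}\label{eq:isom}
\la\xi\wedge\om,\xi'\wedge\om\ra=\la\xi,\xi'\ra\qquad\mbox{for all $1$-forms }\xi,\xi'.
\end{equation}
On self-dual forms we have $d^*=-*d$, and the Weitzenb\"ock formula reads $dd^*+d^*d=D^*D+\Rr$ with $\Rr={\rm Scal}/3-2W^+$ \cite[Appendix C]{FU}. Therefore
\begin{equation}\label{eq:Weitz}
\int_X\la D\zeta,D\chi\ra+\la\Rr\zeta,\chi\ra=2\int_X\la d\zeta,d\chi\ra
\end{equation}
for self-dual forms $\zeta,\chi\in W^{1,2}_\loc$ such that $\chi$ has compact support. On a Euclidean ball, \eqref{eq:Weitz} extends by density to $\zeta\in W^{1,2}$ and $\chi\in W^{1,2}_0$.

\subsection{The normal form}
Let $F$ be a $2$-form at a point. In a suitable oriented orthonormal coframe,
\begin{equation}\label{eq:normal}
F=\lambda_1e^{12}+\lambda_2e^{34},\qquad\lambda_1\ge|\lambda_2| .
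\end{equation}
Set $P=\frac12*(F\wedge F)=\lambda_1\lambda_2$. Then
\[
v=\sqrt{(1+\lambda_1^2)(1+\lambda_2^2)}=\sqrt{1+|F|^2+P^2}\ge1+|P| .
\]
Define
\[
\theta_j=\arctan\lambda_j,\qquad\alpha=\theta_1+\theta_2\in[0,\pi),\qquad t=\tan\frac\alpha2 .
\]
Set $\om=\sqrt2F^+/|F^+|=e^{12}+e^{34}$ if $F^+\neq0$, and $\om=0$ otherwise. Finally, set $\eta=t\om$. We have
\begin{equation}\label{eq:alpha}
ve^{\i\alpha}=(1+\i\lambda_1)(1+\i\lambda_2)=1-P+\i\sqrt2|F^+|,\qquad 2F^+=v\sin\alpha\,\om .
\end{equation}
So $\alpha$, $t$ and $\om$ are smooth functions of $F$ on $\{F^+\ne0\}$, and $t=0$ exactly when $F^+=0$.

We write $\alpha_-,t_-,\eta_-$ for the same quantities defined with the opposite orientation. Reversing the orientation changes the sign of $\lambda_2$, so $\alpha_-=\theta_1-\theta_2$.

\begin{lemma}\label{lem:eta}
\leavevmode
\begin{enumerate}
\item The form $\eta$ and the function $t^2$ depend smoothly on $F\in\Lambda^2$.
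\item We have $t^2\le\max\{1,P\}$.
\item The pair $(\eta,\eta_-)$ determines $F$ by
\[
F=v\left(\frac{\eta}{1+t^2}+\frac{\eta_-}{1+t_-^2}\right),\qquad
\frac1v=\frac{1-t^2t_-^2}{(1+t^2)(1+t_-^2)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:alpha},
\[
\eta=\frac{\sin\alpha}{1+\cos\alpha}\,\om=\frac{2F^+}{v+1-P},\qquad
t^2=\frac{1-\cos\alpha}{1+\cos\alpha}=1+\frac{2(P-1)}{v+1-P}.
\]
Since $v+1-P\ge2$, we obtain (1) and (2). The first formula in (3) follows from \eqref{eq:alpha} and $\sin\alpha=2t/(1+t^2)$, applied with both orientations. The second follows from $1/v=\cos\theta_1\cos\theta_2=(\cos\alpha+\cos\alpha_-)/2$.
\end{proof}

\subsection{The induced $2$-form}
In the normal form \eqref{eq:normal},
\[
K(F)=\sqrt{\frac{1+\lambda_1^2}{1+\lambda_2^2}}=\frac{\cos\theta_2}{\cos\theta_1}.
\]
Define
\[
T=v\,\big(\id-(F^\sharp)^2\big)^{-1},\qquad
\om_F=\frac1v\,(\id+F^\sharp)^*\om .
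\]
The tensor $T-\id$ is the stress-energy tensor of \cite{Kawai}. The symmetric endomorphism $T$ has eigenvalue $K(F)^{-1}$ on the span of $e^1,e^2$ and eigenvalue $K(F)$ on the span of $e^3,e^4$.

\begin{lemma}\label{lem:omF}
Suppose that $F^+\ne0$. Then
\[
\om_F=K(F)e^{12}+K(F)^{-1}e^{34}=\cos\alpha\,\om+\sin\alpha\,F,
\]
and $\xi\wedge\om_F=(T\xi)\wedge\om$ for every $1$-form $\xi$.
\end{lemma}

\begin{proof}
The pullback by $\id+F^\sharp$ multiplies $e^{12}$ by $1+\lambda_1^2$ and $e^{34}$ by $1+\lambda_2^2$. This gives the first equality. The second follows from
\[
\cos\alpha+\lambda_1\sin\alpha=\frac{\cos(\alpha-\theta_1)}{\cos\theta_1}=\frac{\cos\theta_2}{\cos\theta_1}
\]
and the same identity with the indices exchanged. The last claim is checked on $\xi=e^1,\dots,e^4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some properties of minimal connections}\label{sec:prop}

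The derivative of $v$ at $F$ in the direction $F'$ is $\la F+P*F,F'\ra/v$. So a connection is minimal if and only if its curvature satisfies the \emph{Born--Infeld equations}
\begin{equation}\label{eq:BI}
dF=0,\qquad d\Theta(F)=0,\qquad\mbox{where }\ \Theta(F)=\frac{*F+PF}{v}.
\end{equation}
For $F\in L^\infty_\loc$ we understand them in the sense of distributions. They are unchanged by a reversal of orientation and by the scaling $(g,F)\mapsto(cg,cF)$ with $c>0$ constant. Since $*F=2F^+-F$, equation \eqref{eq:alpha} gives
\begin{equation}\label{eq:Theta}
\Theta(F)=\sin\alpha\,\om-\cos\alpha\,F .
\end{equation}

\begin{definition}\label{def:Q}
Let $0<\kappa\le1$ and let $U\subset X$ be open. For a self-dual form $\zeta\in L^\infty_\loc\cap W^{1,2}_\loc(U)$, set $s=|\zeta|/\sqrt2$. Set $\om=\zeta/s$ where $s>0$, and $\om=0$ elsewhere. We write $\zeta\in\Qq_\kappa(U)$ if there is a measurable field $A$ of symmetric endomorphisms such that
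\begin{equation}\label{eq:Beltrami}
\kappa\,\id\le A\le\id,\qquad d\zeta=\big((\id-A)ds\big)\wedge\om\quad\mbox{a.e.}
\end{equation}
\end{definition}

By \eqref{eq:isom} and Kato's inequality, every $\zeta\in\Qq_\kappa(U)$ satisfies
\begin{equation}\label{eq:Cordes}
\sqrt2\,|d\zeta|\le\sqrt2\,(1-\kappa)|ds|,\qquad \sqrt2\,|ds|\le|D\zeta|\qquad\mbox{a.e.}
\end{equation}

The next proposition is the key to all of our results.

\begin{proposition}\label{prop:key}
Let $F\in L^\infty_\loc\cap W^{1,2}_\loc(U)$ solve \eqref{eq:BI}, and suppose that $K(F)\le K_0$. Let $q\ge\max\{3,K_0\}$ be an odd integer. Then
\[
\zeta=t^{q-1}\eta=t^q\om
\]
belongs to $\Qq_\kappa(U)$ with $\kappa=1/(qK_0)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:eta} (1), $\zeta$ is a smooth function of $F$ and $s=t^q$ is a $C^1$ function of $F$. The differentials of both functions vanish on $\{F^+=0\}$. So $\zeta\in L^\infty_\loc\cap W^{1,2}_\loc$, and both sides of the equation in \eqref{eq:Beltrami} vanish a.e.\ where $F^+=0$.

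At almost every other point, the chain rule, \eqref{eq:Theta}, $dF=0$ and Lemma \ref{lem:omF} give
\[
0=d\Theta(F)=\sin\alpha\,d\om+d\alpha\wedge\om_F=\sin\alpha\,d\om+(T\,d\alpha)\wedge\om .
\]
Since $d\alpha/\sin\alpha=dt/t=ds/(qs)$, this says that $s\,d\om=-q^{-1}(T\,ds)\wedge\om$. Hence
\[
d\zeta=ds\wedge\om+s\,d\om=\big((\id-q^{-1}T)ds\big)\wedge\om .
\]
The eigenvalues of $A=T/q$ lie in $[1/(qK_0),1]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The H\"older estimate}\label{sec:holder}

In this section $U$ is an open subset of flat $\R^4$, so $\Rr=0$. All constants depend only on $\kappa$. The class $\Qq_\kappa$ is preserved by translations, by dilations of the variable with the components of $\zeta$ kept fixed, and by multiplication by positive constants.

Balls $B_r$ are concentric and have closure in $U$. We write $(f)_r$ for the mean of $f$ over $B_r$, and we set
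\[
E(r)=r^{-2}\int_{B_r}|D\zeta|^2,\qquad M(r)=\operatorname*{ess\,sup}_{B_r}s^2 .
\]

\begin{theorem}\label{thm:holder}
There exist $\beta\in(0,1)$ and $C>0$ such that every $\zeta\in\Qq_\kappa(U)$ satisfies
\[
E(\rho)\le C\left(\frac\rho R\right)^{2\beta}M(R)\qquad\mbox{for }0<\rho\le R/4 .
\]
In particular, $\zeta\in C^{0,\beta}_\loc(U)$.
\end{theorem}

We use two standard facts about the operator ${\rm div}(A\,d\,\cdot)$, where $A$ is measurable and $\kappa\,\id\le A\le\id$.
\begin{itemize}
\item[(H)] A nonnegative weak supersolution $h$ on $B_{4r}$ satisfies
\[
\big((h^{3/2})_{2r}\big)^{2/3}\le C\operatorname*{ess\,inf}_{B_r}h .
\]
This is the weak Harnack inequality \cite[Theorem 8.18]{GT}.
\item[(D)] There is $\gamma\in(0,1)$ such that every weak solution $u$ on $B_1$ satisfies
\[
\int_{B_\rho}|du|^2\le C\rho^{2+2\gamma}\int_{B_1}|du|^2\qquad\mbox{for }0<\rho\le1 .
\]
This is De Giorgi's theorem \cite[Theorems 8.17 and 8.22]{GT}, combined with the Caccioppoli and Poincar\'e inequalities.
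\end{itemize}

\subsection{Two integral estimates}

\begin{lemma}\label{lem:int}
Let $\zeta\in\Qq_\kappa(U)$.
\begin{enumerate}
\item For every constant self-dual form $\zeta_0$ and every Lipschitz function $\phi$ with compact support in $U$,
\[
\int\phi^2|D\zeta|^2\le C\int|d\phi|^2|\zeta-\zeta_0|^2 .
\]
\item In the weak sense, ${\rm div}(A\,d(s^2))=f$, where $\kappa|D\zeta|^2\le f\le|D\zeta|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\chi=\phi(\zeta-\zeta_0)$. By \eqref{eq:Weitz}, $\|D\chi\|_{L^2}=\sqrt2\|d\chi\|_{L^2}$. Together with \eqref{eq:Cordes}, this gives
\[
\|\phi D\zeta\|_{L^2}\le(1-\kappa)\|\phi D\zeta\|_{L^2}+C\big\||d\phi|\,|\zeta-\zeta_0|\big\|_{L^2},
\]
which proves (1).

For (2), apply \eqref{eq:Weitz} to $\zeta$ and $\chi=\phi\zeta$. We have $\la D\zeta,d\phi\otimes\zeta\ra=\la d(s^2),d\phi\ra$. By \eqref{eq:isom} and \eqref{eq:Beltrami}, we also have
\[
2\la d\zeta,d\phi\wedge\zeta\ra=\la(\id-A)d(s^2),d\phi\ra .
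\]
Hence
\[
\int\phi\,\big(|D\zeta|^2-2|d\zeta|^2\big)=-\int\la A\,d(s^2),d\phi\ra .
\]
The bounds on $f=|D\zeta|^2-2|d\zeta|^2$ follow from \eqref{eq:Cordes}.
\end{proof}

The next lemma follows an argument of Giaquinta and Hildebrandt \cite{GH} for harmonic maps.

\begin{lemma}\label{lem:small}
There is $C_0>0$ such that every $\zeta\in\Qq_\kappa(U)$ satisfies
\[
E(r)+\big(M(4r)-s^2\big)_r\le C_0\big(M(4r)-M(r)\big).
\]
\end{lemma}

\begin{proof}
By scaling, assume that $r=1$. For $\delta>0$, the function $h=M(4)-s^2+\delta$ is a positive supersolution on $B_4$ by Lemma \ref{lem:int} (2). Put $m=M(4)-M(1)+\delta$. By (H), $\int_{B_2}h^{3/2}\le Cm^{3/2}$. This bounds the mean of $h$ over $B_1$ by $Cm$.

Test the supersolution inequality with $\phi^2h^{-1/2}$, where $\phi$ is supported in $B_2$ and equals $1$ on $B_{3/2}$. We obtain
\[
\int_{B_{3/2}}h^{-3/2}|dh|^2\le C\int_{B_2}h^{1/2}\le Cm^{1/2}.
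\]
The Cauchy--Schwarz inequality then gives $\int_{B_{3/2}}|dh|\le Cm$.

Now test the equation in Lemma \ref{lem:int} (2) with a cutoff function supported in $B_{3/2}$ and equal to $1$ on $B_1$. This yields $\kappa\int_{B_1}|D\zeta|^2\le Cm$. Let $\delta\to0$.
\end{proof}

\subsection{Decay of the energy}

\begin{proposition}\label{prop:decay}
There exist $\eps>0$ and $\vartheta\in(0,1/4)$ with the following property. If $\zeta\in\Qq_\kappa(U)$ satisfies
\[
M(r)\le1,\qquad(s)_r\ge\frac12,\qquad E(r)\le\eps^2,
\]
then $E(\vartheta r)\le E(r)/4$.
\end{proposition}

\begin{proof}
Assume that $r=1$, and fix $\vartheta\in(0,1/4)$. Suppose that no $\eps$ works for this $\vartheta$. Then there are $\zeta_k$, with associated $s_k,A_k,f_k,E_k$, which satisfy the first two conditions and
\[
\eps_k^2:=E_k(1)\to0,\qquad E_k(\vartheta)>\eps_k^2/4 .
\]
We show that this is impossible when $\vartheta$ is small. The constants below do not depend on $\vartheta$ or $k$.

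Put $\xi_k=(\zeta_k-(\zeta_k)_1)/\eps_k$. After passing to a subsequence, $\xi_k\to\xi$ weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$, and $\int_{B_1}|D\xi|^2\le1$.

\medskip
\noindent\emph{Step 1: decay of $d\xi$.}
Put $w_k=s_k^2/\eps_k$. Then $\|dw_k\|_{L^2}\le\sqrt2$ by \eqref{eq:Cordes}. Let $u_k$ solve
\[
{\rm div}(A_k\,du_k)=0,\qquad z_k:=w_k-u_k\in W^{1,2}_0(B_1).
\]
Then $\|du_k\|_{L^2}$ and $\|z_k\|_{W^{1,2}}$ are bounded. By Lemma \ref{lem:int} (2),
\[
{\rm div}(A_k\,dz_k)=f_k/\eps_k,\qquad\|f_k/\eps_k\|_{L^1}\le\eps_k .
\]
As in \cite{BG}, we test this equation with a truncation of $z_k$. Truncating at the levels $\pm\eps_k^{-1/2}$ gives
\[
\kappa\int_{\{|z_k|<\eps_k^{-1/2}\}}|dz_k|^2\le\eps_k^{1/2}.
\]
Let
\[
G_k=\{x\in B_1\mid|z_k|<\eps_k^{-1/2},\ s_k\ge1/4\}.
\]
The $z_k$ are bounded in $L^2$. Moreover $(s_k)_1\ge1/2$, and $\|s_k-(s_k)_1\|_{L^2}\le C\eps_k$ by the Poincar\'e inequality. Hence the measure of $B_1\setminus G_k$ tends to $0$. It follows that $1_{G_k}d\xi_k\to d\xi$ weakly in $L^2$.

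On $G_k$, \eqref{eq:Cordes} gives
\[
|d\xi_k|\le\frac{|ds_k|}{\eps_k}=\frac{|dw_k|}{2s_k}\le2|du_k|+2|dz_k| .
\]
By weak lower semicontinuity and (D),
\begin{equation}\label{eq:dxi}
\int_{B_\rho}|d\xi|^2\le4\liminf_{k\to\infty}\int_{B_\rho}|du_k|^2\le C\rho^{2+2\gamma}\qquad\mbox{for }0<\rho\le1 .
\end{equation}

\medskip
\noindent\emph{Step 2: decay of $D\xi$.}
For $0<\sigma\le1$, let $\xi'$ be the self-dual form on $B_\sigma$ with harmonic components such that $\chi=\xi-\xi'\in W^{1,2}_0(B_\sigma)$. By \eqref{eq:Weitz},
\[
\int_{B_\sigma}|D\chi|^2=\int_{B_\sigma}\la D\xi,D\chi\ra=2\int_{B_\sigma}\la d\xi,d\chi\ra
\le\sqrt2\,\|d\xi\|_{L^2(B_\sigma)}\|D\chi\|_{L^2(B_\sigma)} .
\]
The function $|D\xi'|^2$ is subharmonic, and $\xi'$ has no more Dirichlet energy than $\xi$ on $B_\sigma$. So \eqref{eq:dxi} gives
\[
\int_{B_\rho}|D\xi|^2\le C\left(\frac\rho\sigma\right)^4\int_{B_\sigma}|D\xi|^2+C\sigma^{2+2\gamma}
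\qquad\mbox{for }0<\rho\le\sigma\le1 .
\]
Since $2+2\gamma<4$, the iteration lemma \cite[Chapter III, Lemma 2.1]{Giaquinta} yields
\[
\int_{B_\rho}|D\xi|^2\le C\rho^{2+2\gamma}\qquad\mbox{for }0<\rho\le1 .
\]

\medskip
\noindent\emph{Step 3: conclusion.}
Apply Lemma \ref{lem:int} (1) to $\zeta_k$ on $B_{2\vartheta}$, with $\zeta_0=(\zeta_k)_{2\vartheta}$. By the strong $L^2$ convergence, the Poincar\'e inequality and Step 2,
\[
\frac14\le\limsup_{k\to\infty}\frac{E_k(\vartheta)}{\eps_k^2}
\le C\vartheta^{-4}\int_{B_{2\vartheta}}|\xi-(\xi)_{2\vartheta}|^2\le C\vartheta^{2\gamma}.
\]
This is a contradiction for small $\vartheta$.
\end{proof}

\begin{corollary}\label{cor:decay}
There exist $\eps_0>0$ and $\mu\in(0,1)$ such that, if $M(r)\le1$, $(s)_r\ge3/4$ and $E(r)\le\eps_0^2$, then
\[
E(\rho)\le C(\rho/r)^{2\mu}E(r)\qquad\mbox{for }0<\rho\le r .
\]
\end{corollary}

\begin{proof}
By the Poincar\'e inequality, $|(s)_{\vartheta\rho}-(s)_\rho|\le C_1E(\rho)^{1/2}$ for every $\rho\le r$. Choose $\eps_0\le\eps$ with $2C_1\eps_0\le1/4$. By induction, Proposition \ref{prop:decay} gives
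\[
E(\vartheta^jr)\le4^{-j}E(r),\qquad
(s)_{\vartheta^jr}\ge\frac34-C_1\eps_0\sum_{i<j}2^{-i}\ge\frac12
\]
for all $j\ge0$. The claim follows with $\vartheta^\mu=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We may assume that $R=1$ and $M(1)=1$. Put $r_j=4^{-j}$ and $M_j=M(r_j)$. Choose $\delta\in(0,1)$ with $C_0\delta\le\min\{\eps_0^2,1/4\}$. Then choose $\beta\in(0,\mu]$ with $4^{-2\beta}\ge1-\delta$.

Let $J$ be the first index $j\ge0$ such that $M_{j+1}>(1-\delta)M_j$, and let $J=\infty$ if there is none. For $j\le J$ we have $M_j\le r_j^{2\beta}$. So Lemma \ref{lem:small} gives $E(r_{j+1})\le C_0r_j^{2\beta}$ for these $j$. This proves the estimate for $r_{J+1}\le\rho\le1/4$, and for all $\rho$ if $J=\infty$.

If $J<\infty$, then $M_J>0$. By Lemma \ref{lem:small} and the choice of $\delta$, the form $\zeta/\sqrt{M_J}$ satisfies the hypotheses of Corollary \ref{cor:decay} on $B_{r_{J+1}}$. Here we use $s\ge s^2$ for $0\le s\le1$. Hence
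\[
E(\rho)\le C\left(\frac{\rho}{r_{J+1}}\right)^{2\mu}r_J^{2\beta}\le C\rho^{2\beta}\qquad\mbox{for }\rho\le r_{J+1}.
\]
The estimate holds at every center, so H\"older continuity follows from Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Morrey}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bernstein theorem and regularity}\label{sec:Bernstein}

\subsection{Entire solutions}

\begin{theorem}\label{thm:Bernstein}
Let $F$ be a smooth solution of \eqref{eq:BI} on $\R^4$.
\begin{enumerate}
\item If $F$ is bounded, then $F$ is constant.
\item If $K(F)$ is bounded and $P$ is bounded from above, then $F$ is constant or $F^+=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the hypotheses of (2). The form $\zeta$ of Proposition \ref{prop:key} lies in $\Qq_\kappa(\R^4)$, and it is bounded by Lemma \ref{lem:eta} (2). Letting $R\to\infty$ in Theorem \ref{thm:holder} gives $D\zeta=0$. Hence $\eta$ is constant.

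If $F$ is bounded, this applies with both orientations. So $\eta$ and $\eta_-$ are constant, and (1) follows from Lemma \ref{lem:eta} (3).

In (2), if $\eta=0$ then $F^+=0$. Otherwise $\alpha\in(0,\pi)$ is constant. The form $\om_F$ is bounded because $K(F)$ is. By Lemma \ref{lem:omF}, $F=(\om_F-\cos\alpha\,\om)/\sin\alpha$ is bounded, and (1) applies.
\end{proof}

\subsection{Regularity and removable singularities}
We first record the standard passage from H\"older continuity to smoothness.

\begin{lemma}\label{lem:Schauder}
Let $g$ be a smooth metric on a ball $B\subset\R^4$, and let $F\in C^{0,\beta}(B)$ solve \eqref{eq:BI}, where $0<\beta<1$. Then $F$ is smooth. Its interior $C^k$ norms are bounded in terms of $k$, $\beta$, $\|F\|_{C^{0,\beta}}$ and bounds on $g$, $g^{-1}$ and the derivatives of $g$. If $g$ is real analytic, so is $F$.
\end{lemma}

\begin{proof}
On a smaller ball, write $F=da$, where $a$ has zero Euclidean divergence and $\|a\|_{C^{1,\beta}}\le C\|F\|_{C^{0,\beta}}$. Then $a$ is a weak solution of the Euler--Lagrange system of
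\[
\int v(da)\,\vol_g+\frac12\int({\rm div}\,a)^2\,dx .
\]
We check the Legendre--Hadamard condition. Let $\xi,b$ be covectors with $\xi\wedge b\neq0$. Along the line $F+\tau\,\xi\wedge b$ the function $P$ is affine in $\tau$. So $v=|(1,F,P)|$ is the norm of a point moving on a line which misses the origin, and its second derivative in $\tau$ is positive. The second variation of the integrand in the direction $\xi\otimes b$ is therefore at least
\[
c\,|\xi\wedge b|^2+\la\xi,b\ra^2\ge c'|\xi|^2|b|^2,
\]
uniformly for bounded $F$.

The difference quotients of $a$ thus solve linear systems in divergence form whose coefficients are H\"older continuous and satisfy the Legendre--Hadamard condition uniformly. The Schauder estimates for such systems \cite[Chapter 5]{GM} give $a\in C^{2,\beta}_\loc$. They then give all higher derivatives, with bounds. Analyticity follows from \cite[Section 6.7]{Morrey}.
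\end{proof}

\begin{theorem}\label{thm:reg}
Let $U\subset\R^4$ be open and let $S\subset U$ be relatively closed with $\mathcal H^2(S)<\infty$. Let $F\in L^\infty(U)\cap W^{1,2}_\loc(U\setminus S)$ solve \eqref{eq:BI} on $U\setminus S$. Then $F$ agrees a.e.\ with a real analytic solution on $U$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:key}, $\zeta$ is a bounded element of $\Qq_\kappa(U\setminus S)$. Fix $\phi\in C^\infty_c(U)$. The compact set $S\cap{\rm supp}\,\phi$ has finite $\mathcal H^2$ measure, so it has zero $W^{1,2}$ capacity \cite[Section 4.7]{EG}. Hence there are Lipschitz functions $0\le\psi_j\le1$ which equal $1$ near this set and tend to $0$ in $W^{1,2}$.

Apply Lemma \ref{lem:int} (1) with the cutoff function $\phi(1-\psi_j)$ and $\zeta_0=0$. It shows that $\phi(1-\psi_j)\zeta$ is bounded in $W^{1,2}$. So $\zeta\in W^{1,2}_\loc(U)$, and hence $\zeta\in\Qq_\kappa(U)$. Since $F$ and $\Theta(F)$ are bounded, the same cutoff functions show that \eqref{eq:BI} holds on $U$.

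By Theorem \ref{thm:holder}, $\zeta$ is locally H\"older continuous. The map $\zeta\mapsto\eta=s^{1/q-1}\zeta$ is H\"older continuous with exponent $1/q$. Thus $\eta$ is locally H\"older continuous, and by reversing the orientation so is $\eta_-$. In Lemma \ref{lem:eta} (3) we have $1-t^2t_-^2\ge1/v$, which is bounded away from $0$. So $F$ is locally H\"older continuous, and Lemma \ref{lem:Schauder} completes the proof.
\end{proof}

\subsection{Interior estimates and compactness}

\begin{theorem}\label{thm:est}
Let $X'$ be a compact subset of a Riemannian $4$-manifold $(X,g)$, and let $\Lambda>0$. There are constants $C_k=C_k(X,g,X',\Lambda)$ such that every minimal connection on $X$ with $|F|\le\Lambda$ satisfies
\[
\sup_{X'}|D^kF|\le C_k\qquad\mbox{for all }k\ge1 .
\]
If $X$ is closed, the minimal connections on $L$ with $|F|\le\Lambda$ form a compact set modulo gauge in the $C^\infty$ topology.
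\end{theorem}

\begin{proof}
By Lemma \ref{lem:Schauder}, it suffices to bound ${\rm dist}(\cdot,\partial B)|DF|$ on each small geodesic ball $B$ with compact closure. Suppose that its maximum tends to infinity along a sequence of solutions $F_j$ with $|F_j|\le\Lambda$. Let $x_j$ be a maximum point, and put
\[
Q_j=|DF_j|(x_j),\qquad d_j={\rm dist}(x_j,\partial B).
\]
Then $Q_jd_j\to\infty$, and $|DF_j|\le2Q_j$ on the ball of radius $d_j/2$ about $x_j$.

The pairs $(Q_j^2g,Q_j^2F_j)$ solve \eqref{eq:BI}. With respect to the new metrics, the new forms have norm at most $\Lambda$. Their derivatives have norm at most $2$ on the balls of radius $Q_jd_j/2$, and norm $1$ at $x_j$. In normal coordinates at $x_j$, the metrics converge smoothly to the flat metric on compact subsets of $\R^4$. By Lemma \ref{lem:Schauder}, a subsequence of the forms converges smoothly on compact sets to a bounded solution $F$ on $\R^4$ with $|DF|(0)=1$. This contradicts Theorem \ref{thm:Bernstein}.

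Now let $X$ be closed, and fix a Hermitian connection $\n_0$. After a gauge transformation, any Hermitian connection is $\n_0-\i a$, where $d^*a=0$ and the harmonic part of $a$ lies in a fixed bounded set. The bounds on $F$ then bound all derivatives of $a$, and compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal connections on closed $4$-manifolds}\label{sec:closed}

In this section $X$ is closed, connected and oriented, and $\Rr\ge0$, that is, ${\rm Scal}/6-W^+\ge0$. On a K\"ahler surface the eigenvalues of $\Rr$ are $0$, ${\rm Scal}/2$ and ${\rm Scal}/2$, so the condition means ${\rm Scal}\ge0$.

By \eqref{eq:Weitz}, harmonic self-dual forms are parallel. A parallel self-dual form $\om$ with $|\om|^2=2$ is the K\"ahler form of $g$ for a complex structure. A connection is \emph{deformed Hermitian Yang--Mills} with phase $\alpha$ if its curvature $F$ has type $(1,1)$ and
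\[
{\rm Im}\big(e^{-\i\alpha}(\om+\i F)^2\big)=0 .
\]

\begin{theorem}\label{thm:closed}
Let $F_0$ be the harmonic representative of $2\pi c_1(L)$.
\begin{enumerate}
\item
If $F_0^+=0$, a connection on $L$ is minimal if and only if its curvature is $F_0$.
\item
Suppose that $F_0^+\ne0$. Put $\om_0=\sqrt2F_0^+/|F_0^+|$, and let $\alpha_0\in(0,\pi)$ be the argument of $\int_X(\om_0+\i F_0)^2$. Then every minimal connection on $L$ is deformed Hermitian Yang--Mills for $\om_0$ with phase $\alpha_0$. A minimal connection exists if and only if
\begin{equation}\label{eq:class}
\cos\alpha_0\,[\om_0]+\sin\alpha_0\,[F_0]
\end{equation}
is a K\"ahler class, and in that case its curvature is unique.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the curvature of a minimal connection. Since $X$ is compact, Proposition \ref{prop:key} applies. By \eqref{eq:Weitz} and \eqref{eq:Cordes},
\[
\int_X|D\zeta|^2\le\int_X|D\zeta|^2+\la\Rr\zeta,\zeta\ra=2\int_X|d\zeta|^2\le(1-\kappa)^2\int_X|D\zeta|^2 .
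\]
So $\zeta$ is parallel.

If $\zeta=0$, then $F$ is closed and anti-self-dual. Hence $F=F_0$ and $F_0^+=0$.

If $\zeta\ne0$, then $\om$ is parallel and $\alpha\in(0,\pi)$ is constant. The form $F^+$ is a positive function times $\om$. Its $L^2$ projection onto the parallel self-dual forms is $F_0^+$. So $F_0^+\ne0$ and $\om=\om_0$, and $F$ has type $(1,1)$. By \eqref{eq:alpha},
\[
(\om+\i F)^2=2ve^{\i\alpha}\,\vol_g .
\]
Integration gives $\alpha=\alpha_0$, so the connection is deformed Hermitian Yang--Mills.

Conversely, if $F_0^+=0$, then $\Theta(F_0)=-F_0$ is closed. This proves (1) and the first claim in (2).

The rest is the reduction of Jacob and Yau \cite{JY} to a Monge--Amp\`ere equation. By Lemma \ref{lem:omF}, a minimal connection in case (2) gives a K\"ahler form $\om_F$ in the class \eqref{eq:class} with $\om_F^2=\om_0^2$. Such a form is unique by Calabi's uniqueness theorem, and it determines $F$.

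Suppose now that \eqref{eq:class} is a K\"ahler class. By the definition of $\alpha_0$, its square is $[\om_0]^2$. By Yau's theorem \cite{Yau}, it contains a K\"ahler form $\om_1$ with $\om_1^2=\om_0^2$. The form
\[
F=\frac{\om_1-\cos\alpha_0\,\om_0}{\sin\alpha_0}
\]
represents $2\pi c_1(L)$, so it is the curvature of a Hermitian connection. At a point, write $\om_0=e^{12}+e^{34}$ and $\om_1=ke^{12}+k^{-1}e^{34}$ with $k\ge1$. Then
\[
\lambda_1+\lambda_2=\frac{k+k^{-1}-2\cos\alpha_0}{\sin\alpha_0}>0,\qquad
1-\lambda_1\lambda_2=(\lambda_1+\lambda_2)\cot\alpha_0 .
\]
So $\om=\om_0$ and $\alpha=\alpha_0$ for this $F$, and $\Theta(F)$ is closed by \eqref{eq:Theta}.
\end{proof}

\begin{corollary}\label{cor:nonexist}
Let $X$ be the blow-up of $\C P^2$ at a point, with hyperplane class $H$ and exceptional class $E$. Let $g$ be a K\"ahler metric of nonnegative scalar curvature in the class $2\pi c\,(3H-E)$, where $c>0$. The line bundle with $c_1(L)=2H+E$ has a minimal connection if and only if $c^2>17/8$.
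\end{corollary}

Such metrics exist for every $c>0$ by \cite{Yau}, because $3H-E=c_1(X)$ is ample.

\begin{proof}
We have $b^+(X)=1$ and $(2H+E)\cdot(3H-E)=7>0$. So $\om_0$ is the K\"ahler form of $g$, and
\[
\int_X(\om_0+\i F_0)^2=4\pi^2\big(8c^2-3+14c\,\i\big).
\]
The class \eqref{eq:class} is therefore a positive multiple of
\[
(8c^2-3)(3H-E)+14(2H+E)=(24c^2+19)H-(8c^2-17)E .
\]
A class $aH-bE$ is K\"ahler if and only if $a>b>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Examples}\label{app:ex}

The first two examples concern the hypotheses of Theorem \ref{thm:Bernstein} (2). The third concerns the dimension.

\begin{example}[Unbounded $K(F)$]
Let $\om_0$ be the standard K\"ahler form on $\C^2$, and let $F$ be its pullback by $(z,w)\mapsto(z,w+z^2)$. Then $F$ is a positive $(1,1)$-form with $P=1$. So $\alpha=\pi/2$ and $\Theta(F)=\om_0$. Thus $F$ is an entire solution with constant $P$ which is not constant, self-dual or anti-self-dual.
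\end{example}

\begin{example}[Unbounded $P$]
Let $f=(e^{x_1}-3e^{-x_1})/2$, and consider Osserman's map \cite{Osserman}
\[
u(x_1,x_2)=f(x_1)\left(\cos\frac{x_2}2,\ -\sin\frac{x_2}2\right).
\]
Since $(f')^2=f^2+3$, the induced metric of its graph is $(1+f^2/4)(4dx_1^2+dx_2^2)$. All coordinate functions are harmonic for this metric, so the graph is minimal. The form $F_u$ has $\lambda_1=f'$ and $|\lambda_2|=|f|/2$, and hence $K(F_u)=2$. It is not constant, self-dual or anti-self-dual, and $P$ takes every real value.
\end{example}

\begin{example}[Dimension at least seven]
The Lawson--Osserman cone \cite{LO} is the minimal graph of a Lipschitz map $u:\R^4\to\R^3$ which is nonlinear, homogeneous of degree one and smooth away from $0$. Then $F_u$ is a bounded solution of class $W^{1,2}_\loc$ on $\R^7$ which is not continuous. There are also smooth entire minimal graphs of bounded slope asymptotic to this cone \cite{DY}. They give minimal connections on $\R^7$ with bounded nonconstant curvature. Pulling back by a projection gives both kinds of example on $\R^n$ for every $n\ge7$.
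\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
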